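\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[One barrier for two boundary estimates]{One barrier for the Hopf--Oleinik and Lipschitz boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Safonov's Hopf--Oleinik and boundary Lipschitz estimates for nondivergence elliptic equations with measurable coefficients, under his original geometric conditions. We integrate the classical barrier for an exterior ball over all small radii, and obtain an explicit supersolution $w$. Each estimate then follows from a single comparison, with $x_n-w$ and with $x_n+w$ respectively.
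\end{abstract}

\maketitle

\section{Introduction. Formulation of main results}\label{S.1}

Throughout the paper, $\Omega\subset\rn$, $n\ge2$, is bounded and open, and
\[ Lu:=\sum_{i,j}a_{ij}D_{ij}u, \]
where the functions $a_{ij}=a_{ji}$ are measurable on $\rn$ and, for some $\nu\in(0,1]$,
\begin{equation}\label{1.1}
 \nu|\xi|^2\le\sum_{i,j}a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2
 \quad\text{for all }\xi\in\rn .
\end{equation}
By the lemma of E.~Hopf \cite{H52} and O.\,A.~Oleinik \cite{O52}, a positive supersolution grows at least linearly from a boundary point at which $\Omega$ is touched by a ball from inside. If a ball touches from outside, then a subsolution with zero boundary values grows at most linearly. M.\,V.~Safonov \cite{S08} showed that in both statements the ball can be replaced by the following more general body.

\begin{definition}\label{D1.1}
Given $r_0>0$ and a non-decreasing function $\psi\ge0$ on $[0,r_0]$ with $\psi(r_0)<r_0$, put
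\begin{gather*}
 Q:=\{x=(x',x_n):\ |x'|<r_0,\ 0<x_n-\psi(|x'|)<r_0\},\\
 I(\psi):=\int_0^{r_0}\frac{\psi(r)}{r^2}\,dr .
\end{gather*}
Let $0\in\pa\Omega$. The \emph{interior $Q$-condition} at $0$ is the inclusion $Q\subset\Omega$. The \emph{exterior $Q$-condition} at $0$ is the equality $(-Q)\cap\Omega=\emptyset$.
\end{definition}

Since \eqref{1.1} is invariant under rigid motions, this position of $Q$ is only a choice of coordinates. The function $\psi$ need not be continuous. Our purpose is to give a simple proof of the next two statements, which are Theorems 1.8 and 1.9 of \cite{S08}.

\begin{theorem}\label{T1.2}
Let $I(\psi)<\infty$, and let the interior $Q$-condition hold at $0\in\pa\Omega$. If $u\in C^2(\Omega)\cap C(\ol\Omega)$, $u(0)=0$, and $u>0$, $Lu\le0$ in $\Omega$, then for every $\bm l\in\rn$ with $l_n>0$, the point $t\bm l$ lies in $\Omega$ for small $t>0$, and
\[ \liminf_{t\to0^+}\frac{u(t\bm l)}{t}>0 . \]
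\end{theorem}

\begin{theorem}\label{T1.3}
Let $I(\psi)<\infty$, and let the exterior $Q$-condition hold at $0\in\pa\Omega$. If $u\in C^2(\Omega)\cap C(\ol\Omega)$ vanishes on $(\pa\Omega)\cap B_{r_0}$, and $u>0$, $Lu\ge0$ in $\Omega$, then
\[ \sup_{\Omega\cap B_{r_0}}\frac{u(x)}{|x|}<\infty . \]
\end{theorem}

Two converse statements, for $I(\psi)=\infty$, are announced in \cite{S08} without proof. They are not treated here; see \cite{S18,LZ} for results in that direction.

Earlier proofs of such estimates are mainly of two kinds (the survey \cite{AN} gives the history). Those of the first kind proceed by induction over a sequence of scales. In \cite{S08}, the inductive step rests on the Krylov--Safonov Harnack inequality and P.~Bauman's boundary Harnack principle \cite{B84}, applied to solutions of auxiliary Dirichlet problems with smoothed coefficients. The later paper \cite{S18} allows drifts in $L^q$, $q>n$. Y.~Huang, D.~Li and L.~Wang \cite{HLW} obtained the Lipschitz estimate by an iteration which avoids the boundary Harnack principle. Y.~Lian and K.~Zhang \cite{LZ} derived both estimates by iterating Krylov's $C^{1,\alpha}$ estimate on a flat boundary. C.~Torres-Latorre \cite{TL} combined the boundary Harnack principle with a separate barrier at each scale. The last two papers cover more general equations, but they take $\psi(r)=r\omega(r)$ with non-decreasing $\omega$, which is a real restriction (Example \ref{E1.4}).

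Proofs of the second kind use one barrier, as we do, and are the closest to ours. They include those of B.\,N.~Khimchenko \cite{Kh70} for convex $\psi$, of L.\,I.~Kamynin and Khimchenko \cite{KK80} for non-decreasing concave $\psi(r)/r$, of G.\,M.~Lieberman \cite{L85} for boundaries with a Dini continuous normal, and of R.~Alvarado et al.\ \cite{ABMMZ} for interior pseudo-balls. There the barrier is built from a sufficiently regular modulus, or from a regularized distance, and its terms have to be balanced so that the second derivatives give the right sign.

From these works we keep the idea of correcting a linear function by a term controlled by the Dini integral. Our correction is
\[ w(x)=10\int_0^{2\rho}\Big(1-\frac{r^\lambda}{|x+re_n|^{\lambda}}\Big)
 \big(2\psi(r)+r^2\big)\,\frac{dr}{r}. \]
The first factor in the integrand is the classical power barrier for the ball $B_r(-re_n)$; see E.\,M.~Landis \cite{L71}, and also \cite[Lemma 1.4]{S08}. Since $\psi$ enters only as a positive weight, $w$ is automatically a supersolution, and $\psi$ is never regularized. The radii $r\in[s,2s]$ alone make $w\ge2\psi(s)$ at the points $(x',0)$ with $|x'|=s$. All the radii together give $w$ a slope of order at most $\int_0^{2\rho}(\psi(r)r^{-2}+1)\,dr$, which is small for small $\rho$. Superposition of supersolutions is an old device of potential theory, and $w$ is a substitute for the Poisson integral of $\psi(|x'|)$. We have not found this barrier in the literature. The resulting proof uses only calculus: it needs no Harnack inequality, existence theorem, approximation or iteration.

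\begin{example}\label{E1.4}
Let $r_k:=e^{-k^2}$ for $k\ge0$, and let $\psi(r)$ be the sum of $k^{-2}r_k$ over all $k\ge1$ with $r_k\le r$. Then $I(\psi)\le\sum k^{-2}<\infty$. If $\psi(r)\le r\omega(r)$ with non-decreasing $\omega$, then $\omega\ge k^{-2}$ on $[r_k,r_{k-1}]$. Hence $\int_0^1\omega(r)r^{-1}dr\ge\sum(2k-1)k^{-2}=\infty$.
\end{example}

The barrier is constructed in Section \ref{S.2}, and the two theorems are deduced in Section \ref{S.3}.

\medskip
\emph{Notations}. We write $B_r(y)$ for the open ball with center $y$ and radius $r$, $B_r:=B_r(0)$, $e_n:=(0,\dots,0,1)$, and
\[ G:=\{x\in\rn:\ x_n>-|x'|\}. \]
The inequalities \eqref{1.1} and those for $Lu$ are understood pointwise. If they hold only almost everywhere, redefine the matrix $a=(a_{ij})$ at each exceptional point $x$ as a limit point of $a(x^k)$, where $x^k\to x$ are not exceptional. Since $D^2u$ is continuous in $\Omega$, they then hold at $x$ as well.

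\section{Auxiliary statements}\label{S.2}

We need the comparison principle only in its simplest form.

\begin{lemma}\label{L2.1}
Let $U$ be a bounded open set, and $u_1,u_2\in C^2(U)\cap C(\ol U)$. If $Lu_1>Lu_2$ in $U$ and $u_1\le u_2$ on $\pa U$, then $u_1\le u_2$ in $U$.
\end{lemma}

\begin{proof}
Otherwise $u_1-u_2$ has an interior maximum. At that point $D^2(u_1-u_2)\le0$, so that $L(u_1-u_2)\le0$, a contradiction.
\end{proof}

\begin{lemma}[Barrier]\label{L2.2}
Let $I(\psi)<\infty$ and $0<\ve\le1/2$. Then there are $\rho>0$ with $2\rho\le\min(1,r_0)$ and $w\in C^2(G)\cap C(\ol G)$ such that
\begin{align}
 Lw&<0 &&\text{in } G, \label{2.1}\\
 |w(x)|&\le\ve|x| &&\text{in }\ol G, \label{2.2}\\
 w(x)&\ge2\psi(|x'|)+|x'|^2-\tfrac12|x_n| &&\text{in }\ol G\cap\ol{B_\rho}. \label{2.3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: one radius.} Put $\lambda:=n\nu^{-2}\ge2$. For $r>0$ and $x\in\ol G$, let
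\[ h_r(x):=1-r^\lambda|y|^{-\lambda},\quad\text{where } y:=x+re_n . \]
Then $h_r(0)=0$. Since $r\le y_n+|y'|\le2|y|$, we have
\begin{equation}\label{2.4}
 |Dh_r|=\lambda r^\lambda|y|^{-\lambda-1}\le N/r,
 \quad\text{where } N:=2^{\lambda+1}\lambda .
\end{equation}
By \eqref{1.1} and the choice of $\lambda$,
\begin{equation}\label{2.5}
 Lh_r=-\frac{\lambda r^\lambda}{|y|^{\lambda+2}}
 \Big[(\lambda+2)\sum_{i,j}\frac{a_{ij}y_iy_j}{|y|^2}-\operatorname{tr}a\Big]
 \le-\frac{2\nu\lambda r^\lambda}{|y|^{\lambda+2}}<0 .
\end{equation}
Finally, $h_r(x',0)=1-(1+|x'|^2/r^2)^{-\lambda/2}$. Therefore
\begin{equation}\label{2.6}
 h_r(x',0)\ge0\ \text{ for all } r>0,\qquad
 h_r(x',0)\ge1/5\ \text{ for } r\le2|x'| .
\end{equation}

\emph{Step 2: all radii.} The function $\vp(r):=2\psi(r)+r^2$ is increasing, and $I(\vp)<\infty$; in particular, $\vp(0)=\psi(0)=0$. Choose $\rho>0$ with $2\rho\le\min(1,r_0)$ so small that
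\[ 10N\int_0^{2\rho}\frac{\vp(r)}{r^2}\,dr\le\ve,
 \quad\text{and set}\quad
 w(x):=10\int_0^{2\rho}h_r(x)\,\frac{\vp(r)}{r}\,dr . \]
The weight $\vp(r)/r$ is integrable, and $|h_r|\le2^\lambda$ in $\ol G$, so $w\in C(\ol G)$. A compact subset of $G$ is at a positive distance from the segment $\{-re_n:0\le r\le2\rho\}$. On such a subset, the first and second derivatives of $h_r$ are bounded uniformly in $r$. Hence $w\in C^2(G)$, we may differentiate under the integral sign, and \eqref{2.5} gives \eqref{2.1}.

For $x\in\ol G$, the segments joining $x$ to $0$ and to $(x',0)$ lie in $\ol G$. Integrating \eqref{2.4} along them, and then in $r$, we get
\[ |w(x)|\le\ve|x|,\qquad |w(x)-w(x',0)|\le\ve|x_n| . \]
The first inequality is \eqref{2.2}. The second reduces \eqref{2.3} to the bound $w(x',0)\ge\vp(s)$ for $s:=|x'|\le\rho$. For $s=0$ both sides vanish, and for $s>0$, by \eqref{2.6},
\[ w(x',0)\ge2\int_s^{2s}\frac{\vp(r)}{r}\,dr\ge2\ln2\cdot\vp(s)\ge\vp(s). \qedhere \]
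\end{proof}

\section{Proof of Theorems \ref{T1.2} and \ref{T1.3}}\label{S.3}

\begin{proof}[Proof of Theorem \ref{T1.2}]
Take $\rho$ and $w$ from Lemma \ref{L2.2} with $\ve:=l_n/(2|\bm l|)$, and put
\[ v:=x_n-w,\qquad U:=\{x\in B_\rho:\ x_n>0,\ v(x)>0\}. \]
By \eqref{2.2}, $v(t\bm l)\ge tl_n/2$ for $t>0$. Thus $t\bm l\in U$ for $0<t<\rho/|\bm l|$.

In $\ol U$ we have $x_n\ge0$ and $x_n\ge w$, so that \eqref{2.3} gives
\[ \tfrac32x_n\ge2\psi(|x'|)+|x'|^2 . \]
Hence $x_n>\psi(|x'|)$ in $\ol U\setminus\{0\}$. Since $\rho<r_0$, this means that $\ol U\setminus\{0\}\subset Q\subset\Omega$. In particular, $u$ has a positive minimum on the compact set $\ol U\cap\pa B_\rho$, so $cv\le u$ on this set for some $c>0$. On the rest of $\pa U$ we have $v=0\le u$, because the origin is the only point of $\ol U$ with $x_n=0$.

Moreover, $L(cv)=-cLw>0\ge Lu$ in $U$. By Lemma \ref{L2.1}, $cv\le u$ in $U$. Consequently $u(t\bm l)\ge c\,l_nt/2$ for $0<t<\rho/|\bm l|$.
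\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
Take $\rho$ and $w$ from Lemma \ref{L2.2} with $\ve:=1/2$, and put
\[ v:=x_n+w,\qquad U:=\Omega\cap B_\rho,\qquad M:=\sup_\Omega u . \]
From \eqref{2.2} and \eqref{2.3} with $x_n=0$ we see that $\psi(s)\le s/4$ for $s\le\rho$. If $x\in U$, then $x\ne0$, and the exterior $Q$-condition gives
\[ x_n\ge-\psi(|x'|)\ge-|x'|/4 . \]
It follows that $U\subset G$, and that $x_n+2\psi(|x'|)\ge|x_n|$ in $U$. By \eqref{2.3} and $\rho\le1/2$,
\[ v(x)\ge\tfrac12|x_n|+|x'|^2\ge|x|^2 \]
in $U$, and by continuity in $\ol U$.

Therefore $u\le M\rho^{-2}v$ on $\pa U$: on $\pa B_\rho$ the right side is at least $M$, and on the rest of $\pa U$ we have $u=0\le v$. Since $Lu\ge0>Lv$ in $U$, Lemma \ref{L2.1} and \eqref{2.2} yield
\[ u(x)\le M\rho^{-2}v(x)\le\tfrac32M\rho^{-2}|x|\quad\text{in }U . \]
In $\Omega\setminus B_\rho$ we simply have $u(x)\le M\rho^{-1}|x|$.
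\end{proof}

\begin{remark}\label{R3.1}
The same proofs apply to $L+\bm b\cdot D$ in place of $L$, provided that $|\bm b(x)|\le\sigma(|x|)/|x|^2$ in $\Omega\cap B_{r_0}$, where $\sigma\ge0$ is non-decreasing and $I(\sigma)<\infty$. This includes bounded drifts; for other conditions on singular drifts, see \cite{ABMMZ,S18}.

Indeed, in Lemma \ref{L2.2} take $\vp:=2\psi+r^2+A\sigma$, with a constant $A>0$. For $x\in G\cap B_\rho$ and $|x|\le r\le2|x|$ we have $|y|\le2r$. Keeping only these radii, we get from \eqref{2.5}
\[ Lw(x)\le-c_0\,\vp(|x|)/|x|^2,\quad\text{where } c_0=c_0(n,\nu)>0 . \]
By \eqref{2.4}, $|Dw|\le1/2$, so $|Dv|\le2$ for $v=x_n\pm w$. If we fix $A:=2/c_0$ before choosing $\rho$, then $|\bm b\cdot Dv|<|Lw|$ in $U$. Hence $Lv+\bm b\cdot Dv$ has the same strict sign as $Lv$. Lemma \ref{L2.1} remains true, because the gradient vanishes at an interior maximum.
\end{remark}

\end{document}
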